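\documentclass[a4paper,fleqn,leqno]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\title{Spatial Populations with Seed-banks of Arbitrary Sizes\\
\Large A Short Proof of Duality, Existence and Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

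\begin{document}

\maketitle

\begin{abstract}
We revisit the spatial Moran model with seed-banks of den Hollander and Nandan, in which every colony has an \emph{active} and a \emph{dormant} population whose finite sizes vary from colony to colony. They proved that the system is well-defined, that it is dual to interacting coalescing random walks, that it converges to equilibrium from binomial initial laws, and that it \emph{clusters} precisely when two dual particles coalesce almost surely.

We give a short proof of these results. It rests on two elementary facts: the duality of the generators is the average of an identity between sets, and the dual does not explode. The original proof needs a growth condition on the active populations and a moment condition on the migration kernel. Ours needs neither, and also shows that the local functions form a core for the generator.
\end{abstract}

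%%%%%%%%%%%%%%%%%% SECTION 1 %%%%%%%%%%%%%%%%%%

\section{Background, motivation and outline}

Many organisms can stop reproducing for a while and resume later. The individuals in this dormant state form a \emph{seed-bank}, which preserves types that the active population may meanwhile lose. The genealogy of one large colony with a seed-bank was described in \cite{BGKW}, and a spatial system of infinitely large colonies was analysed in \cite{GHO}.

In \cite{HN1}, den Hollander and Nandan introduced a model on $\Z^d$ in which colony $i$ has \emph{finitely many} individuals, $N_i$ active and $M_i$ dormant. Their two main theorems establish well-posedness and duality, and convergence to equilibrium together with a clustering criterion. Their proof has three stages. First, the duality of the generators is derived from representations of the Lie algebra $\mathfrak{su}(2)$. Next, it is transferred to the processes under an integrability condition, which is verified by a coupling with independent random walks and by tail estimates. Finally, the clustering criterion is obtained from formulas for the first and second moments, a correlation inequality, and irreducibility of the two-particle dual.

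The second stage restricts the growth of $N_i$ and the tails of the migration kernel, and these restrictions are kept in the sequels \cite{HN2,N}. In \cite[Section 2.1]{N} it is observed that they can be dropped when the $N_i$ are bounded, and the belief is expressed that the moment condition can be weakened in general.

The goal of this paper is to prove both theorems more simply, and without these restrictions. We proceed as follows:
\begin{itemize}
\item[(1)]
We obtain the duality of the generators by averaging the equivalence $B\subset\phi^{-1}(S)\Leftrightarrow\phi(B)\subset S$ over random sets $S$ and $B$. This replaces the Lie algebra.
\item[(2)]
We note that the dual does not explode, so that bounded solutions of its backward equation are unique. This one fact yields existence, uniqueness, the Feller property and the duality relation. No estimate on the displacement of the dual is needed.
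\item[(3)]
We apply the duality relation to each of the two types. It follows that the probability of seeing \emph{both} types in a sample is again a duality function, and this gives both directions of the clustering criterion.
\end{itemize}
Beyond basic measure theory and functional analysis, we only quote the Hille--Yosida theorem for Feller processes, which is stated in Section~\ref{ss.wp}.

Several ingredients have a history. Duality by sampling without replacement is classical for neutral population models \cite{G,M}. Deriving a duality for occupation numbers from a system with labelled places is known for partial exclusion processes (see \cite[Section 4]{GKRV} and \cite[Section 5.5]{RS}). Labelled places also occur in \cite{HN1}, where they serve to describe the dual. The labelled system behind (1) is a voter model with stirring \cite{J}, and (3) is the analogue of the usual bound on disagreement in the voter model \cite[Chapter V]{L}. The link between non-explosion and the backward equation is classical \cite{R}, and we include its proof. A general method to construct a process from its dual is given in \cite{DGP}. There the dual is used to define the semigroup, while here it is used to check the range condition for the generator. The monotonicity argument in Section~\ref{ss.conv}, and the use of binomial initial laws for the necessity of the clustering criterion, are taken from \cite{HN1}.

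Section~\ref{s.main} defines the model and states the theorems. Section~\ref{s.basic} contains the two lemmas on which everything rests. The theorems are deduced from them in Sections~\ref{s.wp}--\ref{s.eq}.

%%%%%%%%%%%%%%%%%% SECTION 2 %%%%%%%%%%%%%%%%%%

\section{Main theorems}
\label{s.main}

Section~\ref{ss.def} recalls the system and its dual from \cite{HN1}. Sections~\ref{ss.wpd}--\ref{ss.equi} state the results.

\subsection{Quick definition of the system and its dual}
\label{ss.def}

Fix $\lambda\in(0,\infty)$, sizes $N_i,M_i\in\N$ and migration rates $a(i,j)\geq0$, for $i,j\in\Z^d$. Every individual has type $\heartsuit$ or $\spadesuit$. An active individual in colony $i$ does two things:
\begin{itemize}
\item[(1)]
\emph{Resampling}: at rate $a(i,j)$ it copies the type of a uniformly chosen active individual in colony $j$, where $j=i$ is allowed.
\item[(2)]
\emph{Exchange}: at rate $\lambda$ it swaps places with a uniformly chosen dormant individual in colony $i$.
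\end{itemize}
The following is our only hypothesis, and it is in force throughout.

\begin{assumption}{\bf [Bounded migration rate]}
\label{A}
$c:=\sup_{i}\sum_{j}a(i,j)<\infty$. \hfill$\Box$
\end{assumption}

A configuration $\eta=(X_i,Y_i)_{i\in\Z^d}$ lists the numbers of active and dormant individuals of type $\heartsuit$. It belongs to the compact metrisable space
\begin{equation}
\X:=\prod_{i\in\Z^d}[N_i]\times[M_i],\qquad [n]:=\{0,1,\ldots,n\}.
\end{equation}
Let $\delta_{i,\rA}$ and $\delta_{i,\rD}$ be the unit vectors in the coordinates $X_i$ and $Y_i$. Let $\cD$ be the space of \emph{local} functions on $\X$, i.e., those depending on finitely many colonies. For $f\in\cD$, write $\nabla_v f(\eta):=f(\eta+v)-f(\eta)$ and put
\begin{equation}
\label{L}
\begin{aligned}
Lf(\eta):={}&\sum_{i,j}\frac{a(i,j)}{N_j}
\Big\{X_i(N_j-X_j)\,\nabla_{-\delta_{i,\rA}}f(\eta)\\
&\qquad\qquad\quad+(N_i-X_i)X_j\,\nabla_{\delta_{i,\rA}}f(\eta)\Big\}+L_{\rm Exc}f(\eta),
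\end{aligned}
\end{equation}
where
\begin{equation}
\label{LExc}
\begin{aligned}
L_{\rm Exc}f(\eta):={}&\sum_i\frac{\lambda}{M_i}
\Big\{X_i(M_i-Y_i)\,\nabla_{\delta_{i,\rD}-\delta_{i,\rA}}f(\eta)\\
&\qquad\qquad+(N_i-X_i)Y_i\,\nabla_{\delta_{i,\rA}-\delta_{i,\rD}}f(\eta)\Big\}.
\end{aligned}
\end{equation}
Transitions that would leave $\X$ have rate zero and are omitted. A c\`adl\`ag process $Z=(Z(t))_{t\geq0}$ in $\X$ solves the \emph{martingale problem} for $(L,\cD)$ from $\eta$ if $Z(0)=\eta$ and $f(Z(t))-\int_0^tLf(Z(s))\,\dd s$ is a martingale for all $f\in\cD$.

\begin{definition}{\bf [Dual]}
Let $\X^*$ be the countable set of all $\xi=(n_i,m_i)_{i\in\Z^d}\in\X$ with $|\xi|:=\sum_i(n_i+m_i)<\infty$. We think of $n_i$ active and $m_i$ dormant \emph{particles} in colony $i$. The dual $Z^*$ is the minimal Markov chain on $\X^*$ with generator
\begin{equation}
\label{Lstar}
\begin{aligned}
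L^*g(\xi):={}&\sum_{i,j}\frac{a(i,j)}{N_j}
\Big\{n_i(n_j-\mathbf{1}_{\{i=j\}})\,\nabla_{-\delta_{i,\rA}}g(\xi)\\
&\qquad\qquad\quad+n_i(N_j-n_j)\,\nabla_{\delta_{j,\rA}-\delta_{i,\rA}}g(\xi)\Big\}+L_{\rm Exc}g(\xi).
\end{aligned}
\end{equation}
Its law when started from $\xi$ is denoted by $\P^\xi$. \hfill$\Box$
\end{definition}

\noindent
The three terms describe coalescence, migration, and switching between active and dormant. We write $q(\xi,\xi')$ for the rate of the jump from $\xi$ to $\xi'\neq\xi$. The total rate $q(\xi):=\sum_{\xi'\neq\xi}q(\xi,\xi')$ is finite for each $\xi$. The number of particles never increases, and it never drops from a positive value to $0$.

The \emph{duality function} is
\begin{equation}
\label{D}
D(\eta,\xi):=\prod_{i\in\Z^d}\frac{\binom{X_i}{n_i}}{\binom{N_i}{n_i}}\,
\frac{\binom{Y_i}{m_i}}{\binom{M_i}{m_i}},\qquad \eta\in\X,\ \xi\in\X^*,
\end{equation}
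with $\binom{x}{n}=0$ unless $0\leq n\leq x$. It is the probability that a sample with sizes $\xi$, drawn without replacement from the population $\eta$, contains only type $\heartsuit$.

\subsection{Well-posedness and duality}
\label{ss.wpd}

\begin{theorem}{\bf [Well-posedness and duality]}
\label{T1}
For any sizes $(N_i,M_i)_{i\in\Z^d}$:
\begin{itemize}
\item[{\rm(a)}]
The dual $Z^*$ does not explode.
\item[{\rm(b)}]
For every $\eta\in\X$, the martingale problem for $(L,\cD)$ from $\eta$ has a solution $Z$, and its law $\P_\eta$ is unique. The process $Z$ is Feller and strong Markov, and its generator is the closure of $(L,\cD)$.
\item[{\rm(c)}]
For all $\eta\in\X$, $\xi\in\X^*$ and $t\geq0$,
\begin{equation}
\label{dual}
\E_\eta\big[D(Z(t),\xi)\big]=\E^\xi\big[D(\eta,Z^*(t))\big].
\end{equation}
\end{itemize}
\end{theorem}

\noindent
In \cite{HN1} the kernel is in addition irreducible and translation invariant with $a(0,0)=\frac12$, and one of the following is required:
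\begin{itemize}
\item
$\log N_i=o(\|i\|)$ and $\sum_i\e^{\delta\|i\|}a(0,i)<\infty$ for some $\delta>0$;
\item
$N_i=O(\|i\|^\gamma)$ and $\sum_i\|i\|^{d+\gamma+\delta}a(0,i)<\infty$ for some $\gamma,\delta>0$.
\end{itemize}
Both cases are covered by Theorem~\ref{T1}.

\subsection{Equilibrium: coexistence versus clustering}
\label{ss.equi}

For $\theta\in[0,1]$, let
\begin{equation}
\nu_\theta:=\bigotimes_{i\in\Z^d}\big(\mathrm{Binomial}(N_i,\theta)\otimes\mathrm{Binomial}(M_i,\theta)\big).
\end{equation}
A probability measure on $\X$ is \emph{mono-type} if it is concentrated on the two configurations $\eta_\heartsuit:=(N_i,M_i)_{i\in\Z^d}$ and $\eta_\spadesuit:=(0,0)_{i\in\Z^d}$. Let $F_{i,j}\subset\X$ be the set of configurations in which the four frequencies $X_i/N_i$, $Y_i/M_i$, $X_j/N_j$, $Y_j/M_j$ are neither all $0$ nor all $1$. The definition of clustering in \cite[Section 3.2]{HN1} can be phrased as follows.

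\begin{definition}{\bf [Clustering and coexistence]}
The system \emph{clusters} if $\lim_{t\to\infty}\P_\eta(Z(t)\in F_{i,j})=0$ for all $\eta\in\X$ and $i,j\in\Z^d$. If not, we speak of \emph{coexistence}. \hfill$\Box$
\end{definition}

For the dual started from two particles, let $\tau:=\inf\{t\geq0\colon|Z^*(t)|=1\}$ be the coalescence time.

\begin{theorem}{\bf [Equilibrium and clustering criterion]}
\label{T2}
For any sizes $(N_i,M_i)_{i\in\Z^d}$:
\begin{itemize}
\item[{\rm(a)}]
If $Z(0)$ has law $\nu_\theta$, then the law of $Z(t)$ converges weakly as $t\to\infty$ to an equilibrium $\nu_\theta^\infty$, which is determined by
\begin{equation}
\label{mom}
\int D(\eta,\xi)\,\nu^\infty_\theta(\dd\eta)=\lim_{t\to\infty}\E^\xi\big[\theta^{|Z^*(t)|}\big],\qquad\xi\in\X^*.
\end{equation}
Under $\nu^\infty_\theta$, all frequencies $X_i/N_i$ and $Y_i/M_i$ have mean $\theta$.
\item[{\rm(b)}]
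The following are equivalent:
\begin{itemize}
\item[{\rm(i)}] $\P^\xi(\tau<\infty)=1$ for all $\xi\in\X^*$ with $|\xi|=2$.
\item[{\rm(ii)}] The system clusters.
\item[{\rm(iii)}] Every equilibrium is mono-type.
\item[{\rm(iv)}] $\nu_\theta^\infty$ is mono-type for some $\theta\in(0,1)$.
\end{itemize}
When they hold, $\nu_\theta^\infty$ gives mass $\theta$ to $\eta_\heartsuit$ and $1-\theta$ to $\eta_\spadesuit$, for every $\theta\in[0,1]$.
\end{itemize}
\end{theorem}

\noindent
Theorems~\ref{T1} and~\ref{T2} contain the two main theorems in \cite[Section 2]{HN1}, as well as their detailed versions in \cite[Section 3.2]{HN1}. The proofs use no structure of $\Z^d$, which may be replaced by any finite or countable set.

%%%%%%%%%%%%%%%%%% SECTION 3 %%%%%%%%%%%%%%%%%%

\section{Basic lemmas: generator criterion and backward equation}
\label{s.basic}

Section~\ref{ss.gen} relates the two generators. Section~\ref{ss.back} concerns the dual alone.

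\subsection{Generator criterion}
\label{ss.gen}

\begin{lemma}{\bf [Generator criterion]}
\label{L1}
For all $\eta\in\X$ and $\xi\in\X^*$,
\begin{equation}
\big(LD(\cdot,\xi)\big)(\eta)=\big(L^*D(\eta,\cdot)\big)(\xi).
\end{equation}
\end{lemma}

\begin{proof}
Give colony $i$ a set of $N_i$ active and $M_i$ dormant \emph{seats}. The \emph{profile} $\pi(S)\in\X$ of a set $S$ of seats lists how many active and dormant seats of each colony belong to $S$. Consider two kinds of maps $\phi$ from the set of all seats to itself, each with a rate $r_\phi$. In both, $p$ is an active seat in colony $i$.
\begin{itemize}
\item
\emph{Copy}: for an active seat $p'\neq p$ in colony $j$, the map sends $p$ to $p'$ and fixes all other seats. Its rate is $a(i,j)/N_j$.
\item
\emph{Swap}: for a dormant seat $p'$ in colony $i$, the map transposes $p$ and $p'$. Its rate is $\lambda/M_i$.
\end{itemize}
The system evolves by taking preimages under these maps, and the dual by taking images. More precisely, whenever $\pi(S)=\eta$ and $\pi(B)=\xi$, we have, for local $f$ and bounded $g$,
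\begin{equation}
\label{lift}
\begin{aligned}
Lf(\eta)&=\sum_\phi r_\phi\big[f\big(\pi(\phi^{-1}(S))\big)-f(\eta)\big],\\
L^*g(\xi)&=\sum_\phi r_\phi\big[g\big(\pi(\phi(B))\big)-g(\xi)\big].
\end{aligned}
\end{equation}
Indeed, the following table lists all cases in which the set changes, and its last column gives the coefficients in \eqref{L}--\eqref{Lstar}. A swap is its own inverse, and so acts on $B$ as it does on $S$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|c|c|}
\hline
Operation & Case & Change of profile & Pairs $(p,p')$\\
\hline
copy, $\phi^{-1}(S)$ & $p\in S$, $p'\notin S$ & $-\delta_{i,\rA}$ & $X_i(N_j-X_j)$\\
 & $p\notin S$, $p'\in S$ & $\delta_{i,\rA}$ & $(N_i-X_i)X_j$\\
\hline
swap, $\phi^{-1}(S)$ & $p\in S$, $p'\notin S$ & $\delta_{i,\rD}-\delta_{i,\rA}$ & $X_i(M_i-Y_i)$\\
 & $p\notin S$, $p'\in S$ & $\delta_{i,\rA}-\delta_{i,\rD}$ & $(N_i-X_i)Y_i$\\
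\hline
copy, $\phi(B)$ & $p\in B$, $p'\in B$ & $-\delta_{i,\rA}$ & $n_i(n_j-\mathbf{1}_{\{i=j\}})$\\
 & $p\in B$, $p'\notin B$ & $\delta_{j,\rA}-\delta_{i,\rA}$ & $n_i(N_j-n_j)$\\
\hline
\end{tabular}
\end{center}

Call a random set with a given profile \emph{uniform} if its active and dormant parts in the various colonies are independent uniform subsets of the prescribed sizes. Among $N$ seats, a set of size $n$ lies inside a set of size $x$ with probability
\begin{equation}
\binom{x}{n}\Big/\binom{N}{n}=\binom{N-n}{x-n}\Big/\binom{N}{x}
\end{equation}
when either one of the two sets is uniform and the other is fixed. Hence $D(\eta',\xi')$ is the probability that a set with profile $\xi'$ lies inside a set with profile $\eta'$, again when either one is uniform and the other is fixed.

Now let $S$ and $B$ be independent and uniform, with profiles $\eta$ and $\xi$. For every $\phi$,
\begin{equation}
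\label{key}
\begin{aligned}
\E\big[D\big(\pi(\phi^{-1}(S)),\xi\big)\big]&=\P\big(B\subset\phi^{-1}(S)\big)\\
&=\P\big(\phi(B)\subset S\big)=\E\big[D\big(\eta,\pi(\phi(B))\big)\big],
\end{aligned}
\end{equation}
where we condition on $S$ for the first equality and on $B$ for the last. Take expectations in \eqref{lift} with $f=D(\cdot,\xi)$ and $g=D(\eta,\cdot)$. By \eqref{key}, the two sums agree term by term. Sum and expectation may be interchanged, because only maps with $p$ in one of the finitely many colonies occupied by $\xi$ contribute, and the maps with $p$ in colony $i$ have total rate at most $(c+\lambda)N_i$.
\end{proof}

\subsection{Backward equation}
\label{ss.back}

A dormant particle in colony $i$ wakes up at rate up to $\lambda N_i/M_i$, which may be unbounded in $i$. This does no harm, since it must fall asleep before it can wake up again.

\begin{lemma}{\bf [Non-explosion and backward equation]}
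\label{L2}
The dual does not explode. Moreover, suppose that $u\colon[0,\infty)\times\X^*\to\R$ is bounded on $[0,t]\times\X^*$ for every $t$, is continuously differentiable in time, and satisfies $\partial_tu(t,\xi)=(L^*u(t,\cdot))(\xi)$. Then
\begin{equation}
\label{rep}
u(t,\xi)=\E^\xi\big[u(0,Z^*(t))\big].
\end{equation}
\end{lemma}

\begin{proof}
Start the dual from $\xi$, and let $T_k$ be the time of its $k$-th jump ($T_k=\infty$ if there is none). Call a jump \emph{slow} unless it wakes up a particle. By \eqref{Lstar}, the total rate of slow jumps never exceeds $(c+\lambda)|\xi|$. So the expected number of slow jumps up to time $t\wedge T_k$ is at most $(c+\lambda)|\xi|t$, for every $k$. By monotone convergence, almost surely only finitely many slow jumps occur up to time $t$. Since at most $|\xi|$ wake-ups can occur in a row, the same holds for all jumps. Thus $T_k\to\infty$ almost surely.

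Integrating the derivative of $s\mapsto\e^{-q(\xi)s}u(t-s,\xi)$ over $[0,t]$, we get
\begin{equation}
u(t,\xi)=\e^{-q(\xi)t}u(0,\xi)+\int_0^t\e^{-q(\xi)s}\sum_{\xi'\neq\xi}q(\xi,\xi')\,u(t-s,\xi')\,\dd s.
\end{equation}
This is the case $k=1$ of
\begin{equation}
u(t,\xi)=\E^\xi\big[u(0,Z^*(t))\,\mathbf{1}_{\{T_k>t\}}\big]
+\E^\xi\big[u(t-T_k,Z^*(T_k))\,\mathbf{1}_{\{T_k\leq t\}}\big].
\end{equation}
To pass from $k$ to $k+1$, insert the case $k=1$ into the last term and use the Markov property at $T_k$. Letting $k\to\infty$, we obtain \eqref{rep} by bounded convergence.
\end{proof}

%%%%%%%%%%%%%%%%%% SECTION 4 %%%%%%%%%%%%%%%%%%

\section{Proofs: well-posedness and duality}
\label{s.wp}

Theorem~\ref{T1}(a) is part of Lemma~\ref{L2}. We prove part (b) in Section~\ref{ss.wp} and part (c) in Section~\ref{ss.dual}, after two observations.

First, the matrix $\big(\binom{x}{n}\big)_{x,n\in[N]}$ is triangular with unit diagonal, so the functions $x\mapsto\binom{x}{n}$, $n\in[N]$, span all functions on $[N]$. Taking products, we find that
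\begin{equation}
\label{span}
\cD=\mathrm{span}\{D(\cdot,\xi)\colon\xi\in\X^*\}.
\end{equation}
This space is dense in $C(\X)$ by the Stone--Weierstrass theorem.

Second, for a finite signed measure $\mu$ on $\X$, define the bounded function $\widehat\mu(\xi):=\int D(\eta,\xi)\,\mu(\dd\eta)$. Since $q(\xi)<\infty$, Lemma~\ref{L1} and Fubini's theorem give
\begin{equation}
\label{hat}
\int LD(\cdot,\xi)\,\dd\mu=L^*\widehat\mu(\xi),\qquad\xi\in\X^*.
\end{equation}

\subsection{Well-posedness}
\label{ss.wp}

We use the Hille--Yosida theorem in the following standard form (see \cite[Chapter 4, Theorems 2.2, 2.7 and 4.1]{EK}, and also \cite[Chapter I, Sections 2 and 5]{L}):
\begin{itemize}
\item
Let $\X$ be a compact metric space and $\cD$ a dense subspace of $C(\X)$ containing $1$. Let $L\colon\cD\to C(\X)$ be linear, with $L1=0$ and with $Lf(\eta)\leq0$ whenever $f$ attains its maximum at $\eta$. Suppose that $(\alpha-L)\cD$ is dense in $C(\X)$ for every $\alpha>0$. Then the closure of $L$ generates a Feller process. This process is c\`adl\`ag and strong Markov, and for every initial state its law is the unique solution of the martingale problem for $(L,\cD)$.
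\end{itemize}

\begin{proof}[Proof of Theorem~\ref{T1}(b)]
For $f\in\cD$, only finitely many $i$ contribute to \eqref{L}--\eqref{LExc}, and the term indexed by $(i,j)$ is bounded by $2\|f\|_\infty N_i\,a(i,j)$. So $Lf$ is a uniformly convergent sum of local functions, and is continuous. From the form of $L$ we have $L1=0$, and $Lf\leq0$ at a maximum of $f$.

It remains to check that $(\alpha-L)\cD$ is dense. By the Hahn--Banach and Riesz theorems, it suffices to show that a finite signed measure $\mu$ that annihilates $(\alpha-L)\cD$ is zero. For such a $\mu$, \eqref{hat} gives $L^*\widehat\mu=\alpha\widehat\mu$. Hence Lemma~\ref{L2} applies to $u(t,\xi)=\e^{\alpha t}\widehat\mu(\xi)$, and yields
\begin{equation}
|\widehat\mu(\xi)|=\e^{-\alpha t}\,\big|\E^\xi[\widehat\mu(Z^*(t))]\big|\leq\e^{-\alpha t}\,\|\widehat\mu\|_\infty,\qquad t\geq0.
\end{equation}
Therefore $\widehat\mu=0$. By \eqref{span}, $\mu$ annihilates the dense space $\cD$, and so $\mu=0$.
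\end{proof}

\subsection{Duality}
\label{ss.dual}

\begin{proof}[Proof of Theorem~\ref{T1}(c)]
Let $\mu_t$ be the law of $Z(t)$ under $\P_\eta$, and put $u(t,\xi):=\widehat{\mu_t}(\xi)\in[0,1]$. Since $D(\cdot,\xi)$ lies in the domain of the generator, $u$ is continuously differentiable in time, and by \eqref{hat},
\begin{equation}
\partial_tu(t,\xi)=\int LD(\cdot,\xi)\,\dd\mu_t=(L^*u(t,\cdot))(\xi).
\end{equation}
As $u(0,\xi)=D(\eta,\xi)$, Lemma~\ref{L2} gives \eqref{dual}.
\end{proof}

\begin{remark}{\bf [Why no growth condition is needed]}
In \cite{HN1}, the quantity $\sup_{s\leq t}\|LD(\cdot,Z^*(s))\|_\infty$ is dominated by an integrable random variable, which requires control of $N_i$ wherever the dual may travel. Lemma~\ref{L2} asks for a bound on $u$ only, and not on $L^*u$. \hfill$\Box$
\end{remark}

%%%%%%%%%%%%%%%%%% SECTION 5 %%%%%%%%%%%%%%%%%%

\section{Proofs: equilibrium and clustering criterion}
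\label{s.eq}

The two parts of Theorem~\ref{T2} are proved in Sections~\ref{ss.conv} and~\ref{ss.clust}.

\subsection{Convergence to equilibrium}
\label{ss.conv}

\begin{proof}[Proof of Theorem~\ref{T2}(a)]
The law $\nu_\theta$ arises when each individual independently has type $\heartsuit$ with probability $\theta$. Hence $\widehat{\nu_\theta}(\xi)=\theta^{|\xi|}$, with $0^0=1$. Integrating \eqref{dual} against $\nu_\theta$, we get
\begin{equation}
\E_{\nu_\theta}\big[D(Z(t),\xi)\big]=\E^\xi\big[\theta^{|Z^*(t)|}\big].
\end{equation}
The right-hand side converges as $t\to\infty$, because $|Z^*(t)|$ is non-increasing. By \eqref{span} and density, $\E_{\nu_\theta}[f(Z(t))]$ converges for every $f\in C(\X)$. Since $\X$ is compact, the law of $Z(t)$ converges weakly to a probability measure $\nu_\theta^\infty$, which is determined by \eqref{mom}. By the Feller property, such a limit is an equilibrium. The means follow by taking $\xi=\delta_{i,\rA}$ and $\xi=\delta_{i,\rD}$ in \eqref{mom}.
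\end{proof}

\subsection{Genetic variability and clustering}
\label{ss.clust}

Let $\bar\eta:=(N_i-X_i,M_i-Y_i)_{i\in\Z^d}$ be the configuration with the two types interchanged, and define
\begin{equation}
H(\eta,\xi):=1-D(\eta,\xi)-D(\bar\eta,\xi).
\end{equation}
For $|\xi|\geq1$, this is the probability that a sample with sizes $\xi$ contains both types. In particular, it lies in $[0,1]$, and it vanishes when $|\xi|=1$.

The rates in \eqref{L}--\eqref{LExc} are symmetric in the two types. So under $\P_\eta$ the process $\bar Z$ solves the martingale problem from $\bar\eta$, and has law $\P_{\bar\eta}$. Applying \eqref{dual} to both $Z$ and $\bar Z$, we obtain
\begin{equation}
\label{dualH}
\E_\eta\big[H(Z(t),\xi)\big]=\E^\xi\big[H(\eta,Z^*(t))\big].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T2}(b)]
(i) $\Rightarrow$ (ii). For $|\xi|=2$ and any $\eta$, \eqref{dualH} gives
\begin{equation}
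\E_\eta\big[H(Z(t),\xi)\big]\leq\P^\xi(\tau>t)\to0,\qquad t\to\infty.
\end{equation}
Fix $i,j$, and let $h$ be the sum of $H(\cdot,\xi)$ over the finitely many $\xi$ with $|\xi|=2$ that are supported in $\{i,j\}$. On $F_{i,j}$, some two individuals in these colonies have different types, so $h>0$ there. Since $h$ is non-negative and takes finitely many values, $\mathbf{1}_{F_{i,j}}\leq Ch$ for some $C<\infty$. Hence $\P_\eta(Z(t)\in F_{i,j})\to0$.

\medskip\noindent
(ii) $\Rightarrow$ (iii). If $\nu$ is an equilibrium, then $\nu(F_{i,j})=\int\P_\eta(Z(t)\in F_{i,j})\,\nu(\dd\eta)$ for all $t$, so $\nu(F_{i,j})=0$ by bounded convergence. The only configurations outside $\bigcup_{i,j}F_{i,j}$ are $\eta_\heartsuit$ and $\eta_\spadesuit$.

\medskip\noindent
(iii) $\Rightarrow$ (iv). By part (a), each $\nu_\theta^\infty$ is an equilibrium, and hence is mono-type. Its mass at $\eta_\heartsuit$ equals the mean of $X_i/N_i$, which is $\theta$. This also proves the last claim of the theorem.

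\medskip\noindent
(iv) $\Rightarrow$ (i). We have $\int H(\cdot,\xi)\,\dd\nu_\theta=1-\theta^{|\xi|}-(1-\theta)^{|\xi|}$, which equals $2\theta(1-\theta)$ for $|\xi|=2$ and $0$ for $|\xi|=1$. Integrating \eqref{dualH} against $\nu_\theta$ and letting $t\to\infty$, we get
\begin{equation}
\int H(\cdot,\xi)\,\dd\nu_\theta^\infty=2\theta(1-\theta)\,\P^\xi(\tau=\infty),\qquad|\xi|=2.
\end{equation}
The left-hand side vanishes when $\nu_\theta^\infty$ is mono-type. Since $\theta\in(0,1)$, (i) follows.
\end{proof}

%%%%%%%%%%%%%%%%%% REFERENCES %%%%%%%%%%%%%%%%%%

\end{document}
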